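\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{exa}[theorem]{Example}
\newtheorem{introrem}[introtheorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}\newcommand{\T}{\mathbb T}
\renewcommand{\P}{\mathbb P}\renewcommand{\L}{\mathbb L}
\newcommand{\sO}{\mathcal O}\newcommand{\sI}{\mathcal I}\newcommand{\sG}{\mathcal G}
\newcommand{\sV}{\mathcal V}\newcommand{\sX}{\mathcal X}\newcommand{\sU}{\mathcal U}
\newcommand{\sN}{\mathcal N}\newcommand{\sT}{\mathcal T}\newcommand{\sHom}{\mathcal{H}om}
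\newcommand{\fC}{\mathfrak C}\newcommand{\fP}{\mathfrak P}\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}\newcommand{\fq}{\mathfrak q}\newcommand{\sfH}{\mathsf H}
\newcommand{\bM}{\mathbf M}\newcommand{\bN}{\mathbf N}\newcommand{\bE}{\mathbf E}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\GW}{\operatorname{GW}}\newcommand{\CW}{\widetilde{\operatorname{CH}}}
\newcommand{\Ext}{\operatorname{Ext}}\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}\newcommand{\EM}{\operatorname{EM}}
\newcommand{\sm}{\mathrm{sm}}\newcommand{\vir}{\mathrm{vir}}\newcommand{\nod}{\mathrm{nod}}

\begin{document}
\title[Conservation of number for quadratic DT invariants]{Conservation of number for quadratic Donaldson-Thomas invariants of the quintic and other complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using virtual pull-back from the moduli of reduced curves, we orient the Hilbert schemes of curves and the moduli spaces of stable pairs on a family of threefolds satisfying a condition on its tangent complex, and we show that their Chow-Witt virtual classes extend over fibers with Gorenstein terminal singularities. It follows that the resulting quadratic Donaldson-Thomas invariants of a smooth quintic threefold, in every degree and for every Euler characteristic, do not depend on its equation. Over each perfect field $k$ of characteristic $\neq2$, they are determined in $\GW(k)$ by one complex and one real count. We prove corresponding results for other complete intersections.
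\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X\subset\P^N$ be a smooth threefold over a field $k$. Donaldson-Thomas theory counts curves on $X$ by means of the virtual class of the Hilbert scheme $I_{n,d}(X)$ of subschemes with Hilbert polynomial $dt+n$ \cite{MNOP}, or of the moduli space $P_{n,d}(X)$ of stable pairs \cite{PT}. Given an orientation, that is, a square root of the virtual canonical bundle, the motivic virtual classes of Levine \cite{L1} and Khan \cite{Kh} refine these counts to elements of the Grothendieck-Witt ring $\GW(k)$.

For $d=0$, Levine \cite{L3} constructed orientations on spin threefolds. Viergever \cite{V} computed the first invariants of $\P^3$, and Levine and Viergever \cite{LV} computed those of $(\P^1)^3$ modulo torsion. These threefolds are rigid. Once $X$ has moduli, there is a question which precedes any computation: does the quadratic count depend on $X$?

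For the classical invariants the answer is no, because the smooth members of a linear system form a connected family. A quadratic invariant is a section of the sheaf $\mathcal{GW}$ on the complement of the discriminant, and it may be ramified along the discriminant. Over $\R$, this means that the signature may jump when the topology of $X(\R)$ changes. Independence of the equation is the main feature of the quadratic counts of lines on cubic surfaces by Kass and Wickelgren \cite{KW}, of linear spaces on hypersurfaces and complete intersections by Levine \cite{L2} and Bachmann and Wickelgren \cite{BW}, and of twisted cubics by Levine and Pauli \cite{LPa}. In those cases the count is the Euler number of a vector bundle on a smooth parameter space which does not involve the equation. No such description is available for curves of arbitrary degree and genus.

We prove that independence of the equation holds nevertheless. All invariants below are taken with respect to the orientation of Construction~\ref{con:orient}, which is defined at once for all smooth members of the family.

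\begin{introtheorem}\label{thm:1}
Fix one of the multidegrees $(5)$, $(3,3)$, $(2,2,2,2)$ of Calabi-Yau complete intersection threefolds, and fix $n$ and $d$. There are integers $I^\C_{n,d}$ and $I^\R_{n,d}$ such that, for every perfect field $k$ of characteristic $\neq2$ and every smooth complete intersection $X$ of this multidegree over $k$, the quadratic DT invariant of $X$ is
\[
\tilde I_{n,d}(X)=\frac{I^\C_{n,d}+I^\R_{n,d}}{2}\,\langle1\rangle+\frac{I^\C_{n,d}-I^\R_{n,d}}{2}\,\langle-1\rangle\in\GW(k).
\]
The same statement holds for the quadratic stable pair invariants $\tilde P_{n,d}(X)$.
\end{introtheorem}

Here $I^\C_{n,d}$ is the classical invariant, and $I^\R_{n,d}$ is the signed count on any smooth real member, whatever its real locus. No integer is inverted, so the theorem also determines the torsion in $W(k)$. For the two remaining Calabi-Yau multidegrees, $(4,2)$ and $(3,2,2)$, already the bundle on the Grassmannian which cuts out the lines is not relatively orientable.

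For a general ambient variety we have the following result, in which $F^3_\gamma$ is the third step of the $\gamma$-filtration.

\begin{introtheorem}\label{thm:2}
Let $Y$ be a smooth projective geometrically connected variety of dimension $r+3$ over a field $k$ of characteristic zero. Let $L_1,\dots,L_r$ be very ample line bundles such that
\[
[T_Y]-\textstyle\sum_i[L_i]+1\in 2K_0(Y)+F^3_\gamma K_0(Y).
\]
Then each quadratic DT or stable pair invariant of a smooth complete intersection of sections of $L_1,\dots,L_r$ over a field $K\supset k$ is the image in $\GW(K)$ of an element of $\GW(k)$ which does not depend on the sections. In positive virtual dimension, this holds for every insertion defined on the moduli space over the whole linear system.
\end{introtheorem}

Both theorems follow from an extension theorem for the virtual class. Orientable families are introduced in Definition~\ref{def:or}, and the superscript $\sm$ denotes restriction to the smooth fibers.

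\begin{introtheorem}\label{thm:3}
Let $B$ be a smooth quasi-projective variety over a field of characteristic zero, and let $\sX\to B$ be an orientable family of threefolds with at worst Gorenstein terminal singularities. Let $M\to B$ be the part of $I_{n,d}(\sX/B)$ or $P_{n,d}(\sX/B)$ of virtual dimension $v$. Then the oriented virtual class of $M^\sm$ is the restriction of a class
\[
[M]\in\CW_{v+\dim B}(M,\omega_B).
\]
In particular, if $v=0$, the quadratic invariants of the smooth fibers are the values of a section of $\mathcal{GW}$ on all of $B$.
\end{introtheorem}

Some restriction on the singularities is necessary; see Example~\ref{ex:K3}.

The difficulty is that ideal sheaves on a singular fiber need not be perfect complexes, so the usual obstruction theory breaks down. We first replace each point of $M$ by a reduced curve of large genus, obtained from a third syzygy by a Bourbaki sequence. The space of all such replacements has the same Chow-Witt group as $M$ in the relevant degree. It carries a derived structure which is quasi-smooth over the stack of \emph{abstract} reduced curves, even over the singular fibers. That stack is singular, but near a curve lying on a terminal threefold it has only nodal curves in codimension one. Mumford's isomorphism then gives it a quadratic fundamental class, which we pull back.

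Several of these ideas have precedents. Joyce and Song \cite{JS} use syzygies to replace sheaves by vector bundles, and Bourbaki sequences are basic in liaison theory \cite{Ra}. Constructing an orientation outside codimension two is the method of Kass, Levine, Solomon and Wickelgren \cite{KLSW}. The passage to $\GW(\Z)$ follows Bachmann and Wickelgren \cite{BW}. Our orientability condition is an algebraic counterpart of the real orientations of Georgieva and Zinger \cite{GZ}, and gives their parity conditions for complete intersections. For a fixed Calabi-Yau threefold over $\C$, orientations were constructed by Nekrasov and Okounkov \cite{NO} and by Joyce and Upmeier \cite{JU}.

\begin{introrem}
Construction~\ref{con:orient} involves finitely many choices, made once for the entire family, and the theorems hold for every choice. We do not prove that different choices give the same orientation, nor do we compare with the orientation of \cite{L3} when $d=0$. Theorem~\ref{thm:2} remains true if the orientation is twisted by a $\mu_2$-torsor on the moduli space over the linear system, since such a twist is an insertion. We do not compute the integers $I^\R_{n,d}$ in general.
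\end{introrem}

\noindent{\bf Notation.} Complexes are graded cohomologically. Derived schemes are written in boldface, and their classical truncations in ordinary type. A \emph{square root} of a line bundle $L$ is a line bundle $L'$ with an isomorphism $L\cong L'^{\otimes2}$. For a flat proper family of curves $\pi:C\to T$ and a perfect complex $\xi$ on $C$, we write $\lambda(\xi)=\det R\pi_*\xi$.

\section{Quadratic Donaldson-Thomas invariants in families}

\subsection{Chow-Witt groups and virtual classes}\label{ss:CW}
Let $k$ be a perfect field of characteristic $\neq2$. For a quasi-projective $k$-scheme $Z$ and a line bundle $L$ on $Z$, let $\CW_j(Z,L)$ be the Chow-Witt group of $j$-cycles. It is a Borel-Moore homology group of the motivic spectrum $\EM(\mathcal K^{MW}_*)$ \cite{DFJ}. We normalize the twist so that $\CW_{\dim Z}(Z,\omega_Z)=H^0(Z,\mathcal{GW})$ for smooth $Z$. We use the following properties.
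\begin{enumerate}
\item[(a)] A square root of $L'$ identifies $\CW_j(Z,L\otimes L')$ with $\CW_j(Z,L)$.
\item[(b)] A quasi-smooth morphism $h:\bZ'\to\bZ$ of derived schemes, of virtual relative dimension $e$, gives a pull-back
\[
h^!:\CW_j(Z,L)\to\CW_{j+e}(Z',L\otimes\det\L_h).
\]
These maps are compatible with composition, and with proper push-forward in derived cartesian squares \cite{Kh}.
\item[(c)] Pull-back to a torsor under a vector bundle is an isomorphism. So is restriction of $\CW_j$ to the complement of a closed subset of dimension $\le j-2$.
\end{enumerate}

For $\bZ$ quasi-smooth over $k$, the virtual class $[\bZ]^\vir$ is the pull-back of $1\in\GW(k)$. It is the class attached to the induced perfect obstruction theory \cite[\S3.3]{Kh}. An \emph{orientation} is a square root of $\det\L_{\bZ}|_Z$. If $Z$ is proper and oriented, of virtual dimension zero, push-forward gives $\deg[\bZ]^\vir\in\GW(k)$. In virtual dimension $v$, one first caps with an \emph{insertion}, a class in $\EM(\mathcal K^{MW}_*)^{2v,v}(Z)$.

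\subsection{The moduli spaces}
Let $B$ be connected and quasi-projective over $\Z$ or over a field. A \emph{family of threefolds} is a flat projective morphism $f:\sX\to B$, with a relatively very ample $\sO(1)$, whose geometric fibers are connected local complete intersections of dimension three with finitely many singular points. The fibers are thus integral, normal and Gorenstein. We let $\sU\subset\sX$ be the smooth locus of $f$, $\omega$ the relative dualizing sheaf, and $\T=\L_{\sX/B}^\vee$ the tangent complex, which is perfect of amplitude $[0,1]$.

Let $M$ be $I_{n,d}(\sX/B)$ or $P_{n,d}(\sX/B)$. In both cases a point of $M$ is a map $\sO_X\to\sG$ on a fiber $X$, where $\sG$ has Hilbert polynomial $dt+n$. In the first case the map is surjective. In the second, $\sG$ is pure of dimension one and the cokernel has finite length. We write $\sI=[\sO\to\sG]$, in degrees $0$ and $1$.

The Hilbert scheme is projective over $B$, and so is $P_{n,d}$ in characteristic zero \cite{LP}. In general $P_{n,d}$ is a proper algebraic space over $B$ \cite{Ko}. This suffices for our use of it in mixed characteristic, where ``scheme'' should be read as ``algebraic space''.

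A complex on $\sX_T$ is called \emph{$T$-perfect} if it is pseudo-coherent and has finite Tor-amplitude over $T$. It is then perfect on $\sU_T$.

\begin{lem}\label{lem:rigid}
Let $T$ be a noetherian $B$-scheme and $F$ a $T$-perfect complex on $\sX_T$, with a trivialization of $\det F|_{\sU_T}$. The set of points of $T$ at which the geometric fiber of $F$ is the complex $\sI$ of a point of $M$ is open. Over this set, $F$ and the trivialization come from a unique morphism to $M$, by a unique isomorphism.
\end{lem}

\begin{proof}
Near such a point $t$, the complex $F$ has cohomology in degrees $0$ and $1$, the support $W$ of $H^1(F)$ is finite over $T$, and $F$ is a line bundle outside a closed subset $Z\supset\sX_T\setminus\sU_T$ with fibers of dimension $\le1$. The trivialization identifies this line bundle with $\sO$.

Since the fibers of $f$ are Cohen-Macaulay, $\sO$ has depth $\ge2$ along $Z$ and depth $\ge3$ along $W$. Hence $\Ext^j_Z(F,\sO)=0$ for $j\le1$, and the identification extends uniquely to a map $F\to\sO$. At $t$ this is a nonzero multiple of the canonical map $\sI\to\sO$. Its cone is therefore a $T$-flat sheaf $\sG$ near $t$. The conditions on $\sO\to\sG$ which define $M$ are open.
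\end{proof}

Let $B^\sm\subset B$ be the locus of smooth fibers. By the lemma, $M^\sm$ is the truncation of an open subspace $\bM$ of the derived stack of perfect complexes with trivialized determinant \cite{STV}. On a smooth threefold, the traceless summand of $R\sHom(\sI,\sI)$ satisfies
\begin{equation}\label{eq:simple}
R\sHom(\sI,\sI)_0\in D^{\ge1}.
\end{equation}
This is clear for ideal sheaves, and is proved for pairs in \cite[\S\S1--2]{PT}. The morphism $\bM\to B^\sm$ is quasi-smooth, with tangent complex $R\Hom(\sI,\sI)_0[1]$, and it induces the usual obstruction theory. We put $K^\vir=\det\L_{\bM/B}|_{M^\sm}$. A square root of $K^\vir$ orients all fibers of $\bM$, and so defines the invariants $\tilde I_{n,d}$ or $\tilde P_{n,d}$ of the smooth fibers of $f$.

\subsection{Orientable families}

\begin{defn}\label{def:or}
A family of threefolds is \emph{orientable} if $[\T]+1\in2K_0(\sX)+F^3_\gamma K_0(\sX)$.
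\end{defn}

\begin{exa}\label{ex:ci}
Consider complete intersection threefolds of multidegree $(d_1,\dots,d_r)$ in $\P^{r+3}$, and let $x=[\sO(1)]-1$. Then
\[
[\T]+1=(r+4)(1+x)-\sum_i(1+x)^{d_i}\equiv4+\Big(r+4-\sum_id_i\Big)x-\sum_i\binom{d_i}{2}x^2\mod x^3.
\]
So the family is orientable if $\sum_id_i\equiv r$ and $\sum_i\binom{d_i}{2}\equiv0$ modulo $2$. This includes the three cases of Theorem~\ref{thm:1}.
\end{exa}

\begin{lem}\label{lem:square}
Let $\sX\to B$ be orientable, let $C\to T$ be a flat projective family of curves over a noetherian $B$-scheme, and let $\iota:C\to\sX$ be a $B$-morphism. Then $\lambda(\iota^*\T\oplus\sO_C)$ has a square root.
\end{lem}

\begin{proof}
It suffices to show that $\lambda$ is trivial on each $\xi\in F^3_\gamma K_0(C)$. Ducrot's theorem of the cube \cite{Du} says that, for a flat projective morphism of relative dimension $e$, the determinant of cohomology of $\prod_{i=1}^{e+2}([L_i]-1)$ is trivial for all line bundles $L_i$.

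Choose a tower of projective bundles $p:C'\to C$, of relative dimension $s$, which splits the bundles occurring in $\xi$. Then $p^*\xi$ is an integral combination of products of at least three classes $[L]-1$. On a $\P^j$-bundle, the class $(1-[\sO(-1)])^j$ pushes forward to $1$. So there is a product $\eta$ of $s$ classes $1-[L]$ with $p_*\eta=1$. Now $\xi=p_*(\eta\cdot p^*\xi)$, and Ducrot's theorem applies to $C'\to T$.
\end{proof}

\section{A quadratic fundamental class for reduced curves}\label{sec:curves}

Fix $g\ge2$. Let $\fC$ be the algebraic stack over $\Z$ of proper, geometrically connected and reduced curves of arithmetic genus $g$. Let $\fC^\nod\subset\fC^3\subset\fC$ be the open substacks of curves with at most nodes, and of curves with embedding dimension $\le3$ at each point. By the Hilbert-Burch theorem, reduced curve singularities of embedding dimension $\le3$ are unobstructed and smoothable \cite{Sc}. Thus $\fC^3$ is smooth over $\Z$, of relative dimension $3g-3$, and the smooth curves are dense in each fiber.

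\subsection{Curves on terminal threefolds}
In this subsection, $k$ denotes an algebraically closed field of characteristic zero. For $h\in(x)^2\subset k[[x_1,\dots,x_4]]$ and $\ell\ge2$, let
\[
J_\ell(h)=\{x\in(\tau k[\tau]/\tau^\ell)^4\mid h(x)=0\}.
\]
Rescaling $\tau$ makes $J_\ell(h)$ a cone, so its dimension is upper semicontinuous in $h$.

\begin{defn}
A reduced curve over $k$ is \emph{admissible} if at each point it either has embedding dimension $\le3$, or has completed local ring $k[[x_1,\dots,x_4]]/\mathfrak a$, where $\mathfrak a\subset(x)^2$ contains an element $h$ with $\dim J_\ell(h)\le3\ell-2$ for all $\ell\ge2$.
\end{defn}

\begin{lem}\label{lem:adm}
1. A reduced curve on a threefold with Gorenstein terminal singularities is admissible.\\[2pt]
2. A generization in $\fC_\Q$ of an admissible curve is admissible.
\end{lem}

\begin{proof}
A Gorenstein terminal threefold singularity is an isolated hypersurface singularity $h=0$ \cite{Re}. By Ein, Musta\c t\u a and Yasuda \cite[\S3]{EMY}, its scheme of $(\ell-1)$-jets is a normal local complete intersection of dimension $3\ell$. The jets centered at the singular point lie in the singular locus of this scheme, so they have codimension $\ge2$. This proves (1).

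For (2), take a family of curves over a complete discrete valuation ring $A$ with admissible special fiber, and a point of embedding dimension $\ge4$ on the geometric generic fiber. After extending $A$, the point is given by a section. The completed local ring at the closed point of the section is $A[[x_1,\dots,x_4]]/\tilde{\mathfrak a}$, where we choose the $x_i$ to vanish on the section. The assumption on the embedding dimension gives $\tilde{\mathfrak a}\subset(x)^2$. By flatness, $h$ lifts to an element of $\tilde{\mathfrak a}$. By semicontinuity, the lift satisfies the same bounds over the fraction field.
\end{proof}

\begin{prop}\label{prop:codim}
Let $\mathfrak Z\subset\fC_\Q\setminus\fC^\nod_\Q$ be an irreducible closed substack containing an admissible curve. Then $\dim\mathfrak Z\le3g-5$.
\end{prop}

\begin{proof}
Let $C$ be the geometric generic curve of $\mathfrak Z$, which is admissible by Lemma~\ref{lem:adm}. We count the parameters needed to recover $C$ from its normalization $\tilde C$.

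Let $p\in C$ be a singular point with $r$ branches and delta invariant $\delta$. Choose $\ell$ so large that $\fm_p^2$ contains all functions on $\tilde C$ which vanish to order $\ell$ on each branch. The local ring at $p$ is determined by the image $\fm$ of $\fm_p$ in the non-unital algebra
\[
\tilde\fm=\bigoplus_{i=1}^r\tau_ik[\tau_i]/\tau_i^\ell.
\]
Put $u=\dim\tilde\fm=r(\ell-1)$ and $w=\dim\fm$, so that $u-w=\delta-r+1$. We will place $\fm$ in a closed set $\Sigma_p$ of $w$-dimensional subalgebras of $\tilde\fm$, defined over $\Q$ and stable under changes of the coordinates $\tau_i$, and bound
\[
c_p:=3\delta-r-\dim\Sigma_p
\]
from below.

Suppose first that $p$ has embedding dimension $\le3$. Let $W\subset\tilde\fm^3$ be the set of triples which generate a subalgebra of dimension $w$. If $r=1$, require also that the linear terms vanish, a condition of codimension $\epsilon=3$ in $\tilde\fm^3$. If $r=2$ and $p$ is not a node, require that the two vectors of linear terms in $k^3$ be linearly dependent, a condition of codimension $\epsilon=2$. In the other cases put $\epsilon=0$. Let $\Sigma_p$ be the closure of the set of subalgebras generated by points of $W$. Each non-empty fiber of $W\to\Sigma_p$ has dimension $3w$. Hence
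\[
\dim\Sigma_p\le3(u-w)-\epsilon,\qquad c_p\ge2r-3+\epsilon.
\]

Suppose next that $p$ has embedding dimension four. Let $\mathcal P$ be the vector space of polynomials in four variables with terms of degrees $2,\dots,\ell-1$, and let $\mathcal P^\circ$ be the open subset where $\dim J_\ell(h)\le3\ell-2$. Let $W$ be the set of $(h,x)\in\mathcal P^\circ\times\tilde\fm^4$ such that $h(x)=0$ and $x$ generates a subalgebra $\fm'$ with $\dim\fm'=w$ and $\dim\fm'/\fm'^2=4$. Projecting to $\mathcal P^\circ$ gives
\[
\dim W\le\dim\mathcal P+r(3\ell-2)=\dim\mathcal P+3u+r.
\]
Define $\Sigma_p$ as before. The fiber of $W$ over $\fm'$ is open in the zero locus of the evaluation map $\mathcal P\times\fm'^{\oplus4}\to\fm'^2$. If it is non-empty, its dimension is therefore at least $\dim\mathcal P+4w-(w-4)$. Hence
\[
\dim\Sigma_p\le3(u-w)+r-4,\qquad c_p\ge r+1.
\]

In all cases $c_p\ge1$, and $c_p\ge2$ unless $p$ is a node. Consider the stack of smooth proper curves of the same topological type as $\tilde C$, equipped for each $p$ with $r_p$ marked points and a subalgebra of type $\Sigma_p$ at these points. Its dimension is
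\[
-3\chi(\sO_{\tilde C})+\sum_p(r_p+\dim\Sigma_p)=3g-3-\sum_pc_p\le3g-5.
\]
Pinching defines a morphism to $\fC_\Q$ on the open substack where the pinched curve is connected. This morphism is representable, since it is injective on automorphism groups, and its image contains the generic point of $\mathfrak Z$. The bound follows.
\end{proof}

\subsection{A spin structure}
Let $e$ be odd. Let $\sfH$ be the open subscheme of the Hilbert scheme of $\P^e_\Z$ parametrizing curves $C$ in $\fC$, of a fixed degree, with $H^1(\sO_C(1))=0$. Let $\fP\to\fC$ be the Picard stack of the universal curve. Both maps in $\sfH\to\fP\to\fC$ are smooth, the first being an open subset of a vector bundle over an open substack of $\fP$. Write $\sfH^\nod\subset\sfH^3$ for the inverse images of $\fC^\nod\subset\fC^3$.

\begin{prop}\label{prop:spin}
1. The line bundle $\omega_{\sfH^3/\Z}$ has a square root.\\[2pt]
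2. There is an open subscheme $\sfH^\circ\subset\sfH_\Q$ containing all admissible curves, and a class $[\sfH^\circ]\in\CW_*(\sfH^\circ,\sO)$ whose restriction to $\sfH^3_\Q$ is the fundamental class defined by this square root.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:codim}, and the density of smooth curves in each characteristic, the complement of $\fC^\nod$ in $\fC^3$ has codimension $\ge2$. Let $\Delta$ be the divisor of singular curves, and let $\lambda=\lambda(\sO_C)$. On $\fC^\nod$ we have
\[
\omega_{\fC}=\lambda(\Omega_C\otimes\omega_C)\cong\lambda(\omega_C^{\otimes2})(-\Delta)\cong\lambda^{\otimes13}(-2\Delta).
\]
For stable curves this is Mumford's isomorphism \cite[Theorem 5.10]{Mu}, as applied in \cite[\S2]{HM}. The only further points of codimension one are smooth curves with a rational tail. The formula holds there too, since blowing up a point of the special fiber of a smooth family leaves $\lambda$ unchanged and twists $\lambda(\omega_C^{\otimes2})$ by $\sO(-\Delta)$. As $\fC^3$ is regular, the formula extends to $\fC^3$.

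The relative tangent bundle of $\sfH\to\fC$ has fiber $H^0(C,T_{\P^e}|_C)$. The Euler sequence thus gives
\[
\omega_{\sfH^3}\cong\lambda^{\otimes14}\otimes\lambda(\sO_C(1))^{\otimes-(e+1)}(-2\Delta),
\]
which proves (1).

For (2), let $h=\dim\sfH^3_\Q$. Remove from $\sfH_\Q$ the irreducible components of $\sfH_\Q\setminus\sfH^\nod_\Q$ of dimension $\ge h-1$, and call the result $\sfH^\circ$. It contains all admissible curves, by Proposition~\ref{prop:codim}. The complement of $\sfH^3_\Q$ in $\sfH^\circ$ has dimension $\le h-2$, so the fundamental class extends uniquely by \S\ref{ss:CW}(c).
\end{proof}

\section{Replacing sheaves by reduced curves}\label{sec:tower}

In this section $\sX\to B$ is an arbitrary family of threefolds. We write $X$ for a geometric fiber and $U$ for its smooth locus.

\subsection{Bourbaki sequences}

\begin{constr}\label{con:tower}
Fix an integer $c$ with $c\ge\dim M+|v|+3$ for each virtual dimension $v$ occurring on $M^\sm$. We construct a tower
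\[
M'=M_5\to M_4\to\dots\to M_0=M
\]
in which $M_{i+1}$ is open in a vector bundle over $M_i$, with complement of codimension $\ge c$ in each fiber. Starting from $F_0=\sI[1]$, the first four steps produce exact triangles of relatively perfect complexes
\begin{equation}\label{eq:tri}
F_{i+1}\xrightarrow{\psi_i}\sV_i\xrightarrow{\phi_i}F_i,\qquad\sV_i=\sO(-m_i)^{\oplus n_i},\qquad0\le i\le3,
\end{equation}
with all $n_i$ even. Each $m_i$ is chosen so large that, at every point of $M_i$,
\begin{equation}\label{eq:van}
H^j(X,\sV_i^\vee\otimes F_i)=0\quad\text{for }j>0.
\end{equation}

\emph{Step 0.} For the Hilbert scheme, take $n_0=0$, so that $M_1=M$ and $F_1=\sI$. For stable pairs, choose $m_0$ such that $\sG(m_0)$ and $\sO(m_0)$ are globally generated and have no higher cohomology. Let $M_1$ parametrize surjections $\sV_0\to\sG$, and let $\phi_0$ be the composition with $\sG\to F_0$. Then $F_1=\ker(\sO\oplus\sV_0\to\sG)$ has depth $\ge2$ at all closed points of $X$, because $\sG$ is pure.

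\emph{Steps 1 and 2.} Choose $m_i$ such that $F_i(m_i)$ is globally generated, and let $M_{i+1}$ parametrize surjections $\phi_i$. If a globally generated sheaf on $X$ needs at most $\mu$ generators at each point, the $n$-tuples of sections which fail to generate it have codimension $\ge n-\mu-2$. So the codimension condition holds in Steps 0, 1 and 2 for large $n_i$. We also require that
\[
n_3:=n_2-n_1+n_0\ge2.
\]
The sheaf $F_2$ has depth $\ge2$ at all closed points. The sheaf $F_3$ is maximal Cohen-Macaulay, and is locally free of rank $n_3+1$ on $U$.

\emph{Step 3.} Choose $m_3$ such that the sections of $F_3(m_3)$ separate $1$-jets at any $c$ points of $U$. Call $x\in U$ bad for $\phi_3$ if the degeneracy scheme of $\phi_3$ contains $x$ and is not a smooth curve at $x$. This is a condition of codimension four on the $1$-jet at $x$. So the maps with at least $c$ bad points have codimension $\ge4c-3c=c$.

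Suppose $\phi_3$ has finitely many bad points. Then it is injective, and its cokernel is invertible outside a subset of dimension $\le1$ and has depth $\ge2$ at closed points. The cokernel is therefore torsion-free. Taking determinants, it is $I_C(a)$, where
\[
a=n_3m_3-n_2m_2+n_1m_1-n_0m_0
\]
and $C$ is Cohen-Macaulay and generically smooth of dimension one, hence reduced. Let $M_4$ be the open set of injective $\phi_3$ with cokernel $I_C(a)$ for a reduced curve $C$. By Lemma~\ref{lem:rigid}, we have a family of curves over $M_4$, and $F_4=I_C(a)[-1]$.

For large $m_3$, Serre duality gives $H^1(F_3(-a))=H^2(\sO(-m_3-a))=0$. Thus $H^1(I_C)=0$ and $C$ is connected. Moreover,
\[
\chi(\sO_C)=\chi(\sO_X)-\chi(F_3(-a))+n_3\,\chi(\sO(-m_3-a))
\]
is a cubic polynomial in $m_3$. Its leading coefficient is a positive multiple of $(n_3+1)n_3^3-n_3(n_3+1)^3$, which is negative. So we may assume that $C$ has genus $g\ge2$.

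\emph{Step 4.} Choose $m_4\ge1$ such that $H^1(\sO_C(m_4))=0$ for all these curves. Let $M_5$ parametrize $(e+1)$-tuples of sections of $\sO_C(m_4)$ which embed $C$ in $\P^e$, with $e$ odd and large enough for the codimension condition. This gives a morphism $M'\to\sfH$.
\end{constr}

\begin{lem}\label{lem:descend}
Let $p:M'\to M$ be the projection.\\[2pt]
1. Over a field, $p^!$ is an isomorphism on $\CW_j(M,L)$ for $j\ge\dim M-c+2$.\\[2pt]
2. Let $K$ be a line bundle on an open subset of $M$. A square root of $p^*K$ determines a square root of $K$. Where $2$ is invertible, the pull-back of the latter is isomorphic to the former.
\end{lem}

\begin{proof}
Part (1) follows by applying \S\ref{ss:CW}(c) at each step.

For (2), it suffices to treat one step, say $j:E^\circ\hookrightarrow E$, with $E$ a vector bundle over $S$. We claim that each line bundle $L$ on $E^\circ$ extends to $E$. The complement has codimension $\ge3$ in each fiber. So Grothendieck's finiteness theorem \cite[VIII.2]{SGA2} shows that $j_*(L\otimes Q)$ and $R^1j_*(L\otimes Q)$ are coherent for every coherent $\sO_S$-module $Q$.

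Work near a point $z\in E$ over $s\in S$. On the regular fiber $E_s$, the bundle $L_s$ extends, so $R^1j_*L_s=0$. Nakayama's lemma for half-exact functors gives $R^1j_*(L\otimes Q)_z=0$ for all $Q$. Hence a generator of $j_*L_s$ at $z$ lifts to a section of $j_*L$. The closure of its divisor of zeros meets $E_s$, near $z$, only in codimension $\ge3$. By dimension it does not contain $z$. This proves the claim.

Isomorphisms of line bundles extend uniquely, since $j_*\sO=\sO$. So the given square root extends to $E$, and we restrict it to the zero section. The last assertion holds because, with $2$ invertible, every $\mu_2$-torsor on $E$ is pulled back from $S$.
\end{proof}

\subsection{A derived model}
We now read the triangles \eqref{eq:tri} in the opposite direction, beginning with an abstract curve.

\begin{constr}\label{con:N}
Let $\bE\to\fC\times B$ be the derived mapping space from the universal curve to $\sX$ \cite[\S19.1]{Lu}, restricted to the open locus of closed embeddings $\iota:C\to X$ of the degree found in Step 3. It is a derived scheme whose truncation is open in the Hilbert scheme of $\sX/B$. It is locally of finite presentation over $\fC\times B$, with relative tangent complex $R\Gamma(C,\iota^*\T)$. On $\sX_{\bE}$ let $I_C$ be the fiber of $\sO\to\iota_*\sO_C$, and let $F_4=I_C(a)[-1]$.

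For $i=3,2,1,0$ in turn, pass to the derived space of maps $\psi_i:F_{i+1}\to\sV_i$, and let $F_i$ be the cone of $\psi_i$. For $i>0$, restrict to the open set where the fibers of $F_i$ are sheaves. For $i=0$, restrict to the set where $F_0[-1]$ is the complex of a point of $M$, which is open by Lemma~\ref{lem:rigid}.

By Grothendieck duality, each step is the total space of the perfect complex
\[
Rf_*R\sHom(F_{i+1},\sV_i)=\big(Rf_*(F_{i+1}\otimes\sV_i^\vee\otimes\omega)[3]\big)^\vee.
\]
This complex has Tor-amplitude $\ge0$; for $i=3$ we use that $\Hom(I_C(a),\sV_3)=0$. The result is therefore a derived scheme $\bN^-$, locally of finite presentation over $\bE$.

The line bundle $\iota^*\sO(m_4)$ defines a map $\bN^-\to\fP$. We put
\[
\bN=\bN^-\times_{\fP}\sfH,
\]
and let $\Phi:\bN\to\sfH\times B$ be the projection.
\end{constr}

\begin{lem}\label{lem:N}
The map $M'\to M$ factors as $M'\to N\xrightarrow{q}M$, where $M'\to N$ is a torsor under a vector bundle and $q$ is smooth.
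\end{lem}

\begin{proof}
Consider triangles \eqref{eq:tri} over a classical base $T$, with fibers of the required types. By Lemma~\ref{lem:rigid}, writing $F_4$ as $I_C(a)[-1]$ amounts to trivializing the determinant of $F_4(-a)$ on $\sU_T$. Writing $F_0$ as $\sI[1]$ amounts to trivializing the determinant of $F_0$. The triangles identify these two determinants.

Thus $N$ parametrizes a point of $M$, maps $\phi_0,\dots,\phi_3$, and $e+1$ sections of $\sO_C(m_4)$, subject to the open conditions of Construction~\ref{con:tower}. The only difference from $M'$ is that $\phi_0:\sV_0\to F_0$ does not come with a lift to $\sG$. The lifts form a torsor under $f_*\sV_0^\vee$. Smoothness of $q$ follows from that of $M'\to M$.
\end{proof}

\subsection{The tangent complex}
Fix a geometric point of $\bN^-$. For a complex $F$ on $X$, put $\fg(F)=R\sHom(F,F)[1]$, so that $R\Gamma(X,\fg(F))$ is the tangent complex of the deformation functor of $F$. As for a Quot scheme, the deformations of the $i$th triangle with $\sV_i$ fixed are governed by $\fq_i=R\sHom(F_{i+1},F_i)$. There are exact triangles
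\begin{gather}
R\sHom(F_{i+1},\sV_i)\to\fq_i\to\fg(F_{i+1}),\label{eq:left}\\
\sV_i^\vee\otimes F_i\to\fq_i\to\fg(F_i).\label{eq:right}
\end{gather}
The deformations of all four triangles are governed by the homotopy fiber product
\[
\fq=\fq_3\times_{\fg(F_3)}\fq_2\times_{\fg(F_2)}\fq_1\times_{\fg(F_1)}\fq_0.
\]
The effect on $I_C$ of deforming $\iota$ is given by
\[
\kappa:\iota_*\iota^*\T\to R\sHom(I_C,\sO_C)\to\fg(I_C)=\fg(F_4),
\]
where the first map is induced by the differential $I_C\to\iota_*\iota^*\L_X$. Hence the tangent complex of $\bN^-\to\fC\times B$ is $R\Gamma(X,\sT)$, where
\[
\sT=\iota_*\iota^*\T\times_{\fg(F_4)}\fq.
\]

On $U$ all the $F_i$ are perfect, so we have trace maps $\fg(F_i)\to\sO_U[1]$. The two resulting maps $\fq_i\to\sO_U[1]$ agree up to sign, by cyclicity of the trace. Denote the fibers of the traces by $\fg^0(F_i)$ and $\fq^0$. By \eqref{eq:right},
\begin{equation}\label{eq:fiber}
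\text{the fiber of }\fq^0\to\fg^0(F_0)\text{ is an iterated extension of the }\sV_i^\vee\otimes F_i.
\end{equation}

Since $I_C$ has projective dimension $\le1$ on $U$, the complex $\fg^0(F_4)$ is the normal sheaf $\sN=\sHom(I_C,\sO_C)$, placed in degree zero. The trace of $\kappa|_U$ vanishes, because $\Ext^1_U(G,\sO)=0$ for each sheaf $G$ supported on a curve. So $\kappa|_U$ is the usual map $T_U|_C\to\sN$, whose cokernel has finite length. This gives an exact triangle
\begin{equation}\label{eq:onU}
[T_U|_C\to\sN]\to\sT|_U\to\fq^0,
\end{equation}
with the first term in degrees $0$ and $1$.

\begin{prop}\label{prop:qs}
The morphism $\Phi:\bN\to\sfH\times B$ is quasi-smooth.
\end{prop}

\begin{proof}
As $\fP\to\fC$ is smooth, it suffices to show that $\bN^-\to\fC\times B$ is quasi-smooth. This means that $H^j(X,\sT)=0$ for $j\ge2$ at each geometric point. By Serre duality, we must show that
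\[
\Ext^j_X(\sT,\omega)=0\quad\text{for }j\le1.
\]

By \eqref{eq:left}, $\sT$ is an iterated extension of $\iota_*\iota^*\T$ and the $R\sHom(F_{i+1},\sV_i)$. All of these lie in $D^{\le1}$. Indeed, $X$ is Gorenstein, and $I_C$, $F_3$ and $F_2$ have depth $\ge2$ at closed points. The same is true of $F_1$ for stable pairs, while $\sV_0=0$ for the Hilbert scheme. So $\sT\in D^{\le1}$. The local cohomology of $\omega$ along the finite set $X\setminus U$ is concentrated in degree three. Therefore
\[
\Ext^j_X(\sT,\omega)\to\Ext^j_U(\sT,\omega)
\]
is injective for $j\le1$.

By \eqref{eq:onU} and \eqref{eq:fiber}, it remains to check that $\Ext_U^j(G,\omega)=0$ for $j\le1$ in three cases.
\begin{enumerate}
\item[i)] Let $G=[T_U|_C\to\sN]$. Then $H^0(G)$ is supported in codimension two and $H^1(G)$ in codimension three, which gives the vanishing.
\item[ii)] Let $G=\sV_i^\vee\otimes F_i$. This complex lies in $D^{\le0}(X)$. By local cohomology, $\Ext^j_U(G,\omega)=\Ext^j_X(G,\omega)$ for $j\le1$. The latter group is dual to $H^{3-j}(X,G)$, which vanishes by \eqref{eq:van}.
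\item[iii)] Let $G=\fg^0(F_0)$. Since $R\sHom(\sI,\sI)_0$ is self-dual on $U$,
\[
\Ext^j_U(G,\omega)=H^{j-1}(U,R\sHom(\sI,\sI)_0\otimes\omega).
\]
This vanishes for $j\le1$ by \eqref{eq:simple}.\qedhere
\end{enumerate}
\end{proof}

Over $B^\sm$, the complex $F=F_0[-1]$ is perfect of rank one. So $F\otimes(\det F)^{-1}$ defines a morphism of derived schemes $\mathbf q:\bN^\sm\to\bM$, with truncation $q$.

\begin{prop}\label{prop:smooth}
The morphism $\mathbf q$ is smooth.
\end{prop}

\begin{proof}
Since $\bN\to\bN^-$ is smooth, we may work with $\bN^-$. Fix a geometric point with $X=U$. Then $\fC$ is smooth at $C$, and the tangent complex $A$ of $\bE\to B$ has cohomology in degrees $0$ and $1$. We claim that
\[
A\to R\Gamma(\fg(F_4))=R\Gamma(\sN)\oplus R\Gamma(\sO_X)[1]
\]
maps the cohomology of $A$ isomorphically onto that of the first summand.

In degree zero this holds because the truncation of $\bE$ is open in the Hilbert scheme. In degree one,
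\[
H^1(A)=\operatorname{coker}\big(\Ext^1(\L_C,\sO_C)\to H^1(T_X|_C)\big).
\]
By the transitivity triangle for $C\subset X$, this is the image of $H^1(T_X|_C)$ in $\Ext^2(\L_{C/X},\sO_C)$. That map factors as
\[
H^1(T_X|_C)\twoheadrightarrow H^1(\sN)\hookrightarrow\Ext^2(\L_{C/X},\sO_C).
\]
The first arrow is onto because $T_X|_C\to\sN$ is generically onto. The second is the injective edge map of the local-to-global spectral sequence. Since $\kappa$ has trace zero, the claim follows.

Consequently the tangent complex of $\bN^-\to B$ is $R\Gamma(\fq^0)$. The differential of the map to $\bM$ is $R\Gamma(\fq^0)\to R\Gamma(\fg^0(F_0))$. Its fiber has no cohomology in positive degrees, by \eqref{eq:fiber} and \eqref{eq:van}.
\end{proof}

\section{Proof of Theorem \ref{thm:3}}

We first construct the orientation. This works over any base $B$.

\begin{constr}\label{con:orient}
Let $\sX\to B$ be orientable. The map $\Phi$ is a base change of $\bN^-\to\fP\times B$, and $\fP\to\fC$ has tangent complex $R\Gamma(\sO_C)[1]$. Construction~\ref{con:N} and the proof of Lemma~\ref{lem:N} therefore give, on $N$,
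\begin{align*}
(\det\L_\Phi)^{-1}&\cong\lambda(\iota^*\T\oplus\sO_C)\otimes\bigotimes_{i=0}^3\big(\det Rf_*R\sHom(F_{i+1},\sO(-m_i))\big)^{\otimes n_i},\\
\omega_{N/M}^{-1}&\cong\lambda(\sO_C(m_4))^{\otimes(e+1)}\otimes\bigotimes_{i=0}^3\big(\det Rf_*F_i(m_i)\big)^{\otimes n_i}.
\end{align*}
The integers $n_i$ and $e+1$ are even. Choosing a square root as in Lemma~\ref{lem:square}, we obtain square roots of $\det\L_\Phi$ and $\omega_{N/M}$ on all of $N$.

The map $\Phi$ sends $N^\sm$ into $\sfH^3\times B$. By Proposition~\ref{prop:smooth}, on $N^\sm$ we have
\begin{equation}\label{eq:K}
q^*K^\vir\otimes\omega_{N/M}\cong\det\L_{\bN/B}\cong\det\L_\Phi\otimes\Phi^*\omega_{\sfH^3}.
\end{equation}
With Proposition~\ref{prop:spin}(1), this gives a square root of $q^*K^\vir$. Pulling back to $M'$ and applying Lemma~\ref{lem:descend}(2), we obtain a square root $\rho$ of $K^\vir$ on $M^\sm$. This is our orientation.
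\end{constr}

\begin{proof}[Proof of Theorem \ref{thm:3}]
We may discard the connected components of $M$ which do not meet $M^\sm$. Let $k$ be the base field, and extend the scalars of $\sfH^\circ$ and its class to $k$. By Lemma~\ref{lem:adm}, $\Phi$ maps $N$ into $\sfH^\circ\times_k B$. By Propositions~\ref{prop:spin} and~\ref{prop:qs}, we can form
\[
\xi=\Phi^!\big([\sfH^\circ]\times[B]\big)\in\CW_*(N,\det\L_\Phi\otimes\omega_B)\cong\CW_*(N,\omega_{N/M}\otimes\omega_B),
\]
where the isomorphism uses the square roots of Construction~\ref{con:orient}. The dimension of $\xi$ is locally constant. By Proposition~\ref{prop:smooth}, it equals $v+\dim B+\dim(N/M)$. Lemmas~\ref{lem:descend}(1) and~\ref{lem:N} now show that $\xi=q^![M]$ for a unique class
\[
[M]\in\CW_{v+\dim B}(M,\omega_B).
\]

Over $B^\sm$, the map $\Phi$ lands in the smooth scheme $\sfH^3\times B$. Functoriality of virtual pull-back gives
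\[
\Phi^![\sfH^3\times B^\sm]=[\bN^\sm]^\vir=q^![\bM]^\vir.
\]
By \eqref{eq:K} and Lemma~\ref{lem:descend}(2), the identification of twists used for $\xi$ agrees, after pull-back to $M'$, with the one given by $\rho$. This pull-back is injective. So $[M]$ restricts to $[\bM]^\vir$, oriented by $\rho$.

Finally, let $\gamma$ be an insertion of degree $v$ on $M$. Since $M\to B$ is proper, $\gamma\cap[M]$ pushes forward to a class
\begin{equation}\label{eq:w}
w(\gamma)\in\CW_{\dim B}(B,\omega_B)=H^0(B,\mathcal{GW}).
\end{equation}
By base change, its value at a point $b\in B^\sm(K)$ is $\deg(\gamma\cap[\bM_b]^\vir)\in\GW(K)$.
\end{proof}

\section{Complete intersections}

\subsection{Independence of the equations}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $V$ be the affine space $\bigoplus_iH^0(Y,L_i)$. Let $\Sigma\subset V\times Y$ be the scheme of pairs $(s,y)$ such that $s(y)=0$ and $ds_y$ has rank $<r$. The $L_i$ separate $1$-jets, so $\Sigma$ is integral of dimension $\dim V-1$. Its fiber over $s$ is the singular scheme of the zero scheme $X_s$.

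By generic smoothness, there is an open subset $B\subset V$, with complement of codimension $\ge2$, over which $\Sigma\to V$ is unramified and $ds_y$ has rank $r-1$ along $\Sigma$. We may take $B$ to contain all smooth members. For $s\in B$, each singular point of $X_s$ is a hypersurface singularity whose singular scheme is a reduced point. It is thus an ordinary double point, which is terminal. The $X_s$ are connected since the $L_i$ are ample.

The hypothesis says that the family over $B$ is orientable, so \eqref{eq:w} is defined. By \S\ref{ss:CW}(c),
\[
H^0(B,\mathcal{GW})=H^0(V,\mathcal{GW})=\GW(k).
\]
Hence $w(\gamma)$ is constant.
\end{proof}

\begin{exa}\label{ex:K3}
The conclusion can fail if the degenerate members have worse singularities. Let $E$ be a real elliptic curve, and consider the threefolds $E\times S\subset E\times\P^3$, with $S$ a smooth quartic. The class $[\T]+1$ is congruent to $4-6x^2$ modulo $x^3$, so the orientability condition holds. The curves $E\times\{s\}$ form a component of the Hilbert scheme which is isomorphic to $S$, with obstruction bundle $T_S$. Since $S_\C$ is simply connected, its orientation is unique up to a scalar. Its contribution therefore has signature $\pm\chi(S(\R))$, and the absolute value of this depends on $S$. Here the line bundle $\sO(4)$ is not ample on $E\times\P^3$, and the general singular member is singular along a curve.
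\end{exa}

\subsection{Integrality and positive characteristic}
The next lemma is a virtual version of an argument in \cite[\S5]{BW}. For a ring $R$, we let $\GW(R)$ be the Grothendieck group of non-degenerate symmetric bilinear forms.

\begin{lem}\label{lem:dvr}
Let $R$ be a discrete valuation ring with fraction field $K$ of characteristic zero and residue field $k$. Let $\bZ\to\Spec R$ be proper and quasi-smooth, of virtual relative dimension zero, with a square root of $\det\L_{\bZ/R}|_Z$. Then $\deg[\bZ_K]^\vir$ is the image of an element of $\GW(R)$. If $k$ is perfect of characteristic $\neq2$, this element maps to $\deg[\bZ_k]^\vir$.
\end{lem}

\begin{proof}
Let $\mathrm{KQ}$ be the Hermitian $K$-theory spectrum over $\Z$ of Calm\`es, Harpaz and Nardin \cite{CHN}. It is stable under base change and is an algebra over the metalinear cobordism spectrum $\mathrm{MML}$ \cite[Introduction]{HL}. So it has Thom isomorphisms for virtual bundles with a square root of their determinant. The relative fundamental class \cite{Kh} of $\bZ\to\Spec R$ therefore has a degree in $\mathrm{KQ}^{0,0}(R)$, compatible with base change. As $R$ is a Dedekind ring, this group is $\GW(R)$ \cite{CDH}.

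Over a perfect field of characteristic $\neq2$, this degree equals the Chow-Witt degree. Indeed, $\mathrm{MML}$ is very effective, so the orientation lifts to the very effective cover $\mathrm{kq}$. There are ring maps
\[
\mathrm{KQ}\leftarrow\mathrm{kq}\to\EM(\mathcal K^{MW}_*)
\]
which induce the identity of the Grothendieck-Witt ring in degree $(0,0)$ \cite{Ba}. The orientation induced on the right is the usual one, since a normalized Thom class in Chow-Witt theory is determined Zariski locally.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $V$ be the affine space over $\Z$ of equations of the given multidegree. Let $B\subset V$ be the open subset where the zero scheme is a threefold with finitely many singular points. The family over $B$ is orientable by Example~\ref{ex:ci}, and the virtual dimension is zero. We carry out Construction~\ref{con:orient} over $B$. By the proof of Theorem~\ref{thm:2}, there is an element $w\in\GW(\Q)$ which gives the invariant of every smooth member in characteristic zero.

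Let $p$ be a prime, and let $R$ be the local ring of $V$ at the generic point of $V_{\F_p}$. This point lies in $B^\sm$. By Lemma~\ref{lem:dvr}, the image of $w$ in $\GW(\Q(V))$ comes from $\GW(R)$, so its second residue vanishes. That residue is the image of $\partial_p(w)\in W(\F_p)$ under the injective map $W(\F_p)\to W(\F_p(V))$. Thus $\partial_p(w)=0$ for all $p$, including $p=2$.

The exact sequence
\[
0\to\Z\to W(\Q)\to\bigoplus_pW(\F_p)\to0
\]
of \cite[Chapter IV, \S2]{MH} shows that $w$ is a multiple of $\langle1\rangle$ in $W(\Q)$. Hence $w$ is an integral combination of $\langle1\rangle$ and $\langle-1\rangle$ in $\GW(\Q)$. Taking $I^\C_{n,d}$ and $I^\R_{n,d}$ to be its rank and signature proves the theorem in characteristic zero.

Now let $k$ be perfect of odd characteristic, and let $R$ be its ring of Witt vectors. Lifting the equations of $X$ gives a point of $B^\sm(R)$. The map from $\GW(R)$ to the Grothendieck-Witt ring of the fraction field is injective. So the element given by Lemma~\ref{lem:dvr} is the same combination of $\langle1\rangle$ and $\langle-1\rangle$ as $w$. Its reduction is the invariant of $X$.
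\end{proof}

Theorem~\ref{thm:1} allows one to compute over every field by choosing a convenient real member.

\begin{cor}
Let $X\subset\P^7$ be a smooth complete intersection of four quadrics over a perfect field of characteristic $\neq2$. For odd $d$ and all $n$, the invariants $\tilde I_{n,d}(X)$ and $\tilde P_{n,d}(X)$ are multiples of the hyperbolic plane.
\end{cor}

\begin{proof}
By Bertini's theorem, there is a smooth real member $X_0$ contained in the quadric $\sum_ix_i^2=0$. It has no real points, hence no zero-cycle of odd degree, and hence no one-cycle of odd degree. So its moduli spaces have no real points for odd $d$. The invariants of $X_0$ are then sums of transfers from $\C$, and have signature zero. Now apply Theorem~\ref{thm:1}.
\end{proof}

\end{document}
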